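\documentclass{llncs}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\def\mypar{\par\addvspace{\topsep}\noindent}
\def\sem#1{[\![#1]\!]}
\def\set#1{\{#1\}}
\def\EN{\exists{\bigcirc}\,}
\def\AN{\forall{\bigcirc}\,}
\def\ED{\exists\Diamond}
\def\AB{\forall\Box}
\def\sts{{\cal S}}
\def\STS#1{{\sf STS}$(#1)$}
\def\Pre{\mathit{Pre}}
\def\tp{\mathit{tp}}
\def\tr{\mathit{tr}}
\def\parent{\mathit{par}}
\def\dist{\mathit{dist}}
\def\true{\mathit{true}}

\begin{document}

\title{The Decidable Properties of Symbolic Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Henzinger, Majumdar, and Raskin sorted infinite-state systems into five
classes, {\sf STS1--5}, and gave for each class a logic that can be model
checked. For {\sf STS1} this logic is the whole $\mu$-calculus. For each of the
other four classes, we determine exactly which $\mu$-calculus formulas can be
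model checked.

\medskip\noindent
{\sf STS2--5}
A formula is undecidable on a class iff it has a {\em pump}, a finite pattern
made of finite-state systems. If it has one, then it is undecidable on a single
counter system of the class. If it has none, then it is decided by one fixed
symbolic semi-algorithm, which terminates whenever any sound symbolic
semi-algorithm does.

\medskip\noindent
{\sf STS2--4}
For finite {\em similarity}, {\em trace-equivalence}, and
{\em distance-equivalence\/} quotients, the existence of a pump is decidable.
The largest decidable logics of these classes are therefore recursive fragments
of the $\mu$-calculus. They are more expressive than the known logics, even
after these are closed under boolean and next-state operators.

\medskip\noindent
{\sf STS5}
For finite {\em bounded-reachability\/} quotients, the decidable properties are
precisely those built from observables and their reachability by boolean and
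next-state operators. This condition is decidable too.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A finite quotient of an infinite state space decides the properties that it
preserves. Henzinger, Majumdar, and Raskin~\cite{HMR} organize symbolic model
checking around this principle: they consider five state equivalences, and show
that if one of them has finite index, then a matching logic can be model
checked. However, an algorithm that computes with regions can learn more about
a system than its quotient, and may decide properties that the quotient does
not preserve. For instance, total correctness is not preserved by similarity,
and yet it is decidable even when only the much coarser distance equivalence
has finite index. Partial correctness, by contrast, is undecidable already for
finite similarity quotients. In this paper we find the exact border between the
decidable and the undecidable $\mu$-calculus properties of each class, and we
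show that this border is computable.

\subsection{Symbolic Transition Systems}

{\bf Definition: The five classes}
We recall the setting of~\cite{HMR}. A {\em transition system\/} $\sts$ has a
set $Q$ of states, a successor function $\delta\colon Q\to 2^Q$, and a finite
nonempty set $P$ of {\em observables}. These denote sets of states and come in
complementary pairs $p,\overline p$. The {\em color\/} of a state is the set of
observables that hold in it. The system is {\em symbolic\/} if the observables
belong to a set of {\em regions}, which also denote sets of states, such that
predecessor ($\Pre$), intersection ({\it And\/}), and difference
({\it Diff\/}) are computable operations on regions, and emptiness
({\it Empty\/}) and membership ({\it Member\/}) are decidable. A
{\em symbolic semi-algorithm\/} starts from the observables and handles regions
only through $\Pre$, {\it And}, {\it Diff}, and {\it Empty}.

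The class \STS{i} consists of the symbolic transition systems on which the
equivalence $\cong_i$ has finite index. Here $\cong_1$ is bisimilarity,
$\cong_2$ is mutual simulation, and $\cong_3$ is trace equivalence. Two states
are related by $\cong_4$ if, for each~$d$, they reach the same observables in
exactly $d$ steps, and by $\cong_5$ if, for each~$d$, they reach the same
observables in at most $d$ steps.
\qed

\mypar
{\bf Remark: Conventions}
A trace records the color of each state. This is the equivalence computed by
the semi-algorithm {\sf Closure3} of~\cite{HMR}, which can intersect with
several observables at one position. We fix~$P$, containing the constants of
the formula to be checked. Any further observables of a system can be ignored,
because this only makes $\cong_i$ coarser. A formula is
{\em decidable for a class\/} if one algorithm, given programs for the region
operations of a system in the class and given a state, decides whether the
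state satisfies the formula.
\qed

\mypar
{\bf Definition: Tests}
For $i=2,3,4$, the {\em $i$-tests\/} are generated, respectively, by
\[
\alpha::=p\mid\alpha\wedge\alpha\mid\EN\alpha,\qquad\quad
\alpha::=p\mid p\wedge\alpha\mid\EN\alpha,\qquad\quad
\alpha::=p\mid\EN\alpha,
\]
where $p\in P$. The {\em $5$-tests\/} are the formulas $\alpha_{p,0}=p$ and
$\alpha_{p,d+1}=p\vee\EN\alpha_{p,d}$. For two states, possibly of different
systems, we write $u\approx_i v$ if they satisfy the same $i$-tests.
\qed

\mypar
It is standard that $\cong_i$ implies $\approx_i$, and that the two coincide on
finitely branching systems~\cite{vG90}. Call an equivalence a
{\em congruence\/} if (1)~equivalent states have the same color, and (2)~two
states of the same color are equivalent whenever their successors meet the same
equivalence classes. Every $i$-test is a boolean combination of observables and
formulas $\EN\beta$, where $\beta$ is a shorter $i$-test. Hence $\approx_i$ is a
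congruence.

\subsection{Background Definitions}

{\bf Processes}
A {\em process\/} is a finite transition system with a root from which all
states are reachable. We identify a process with its root, and a state of a
finite system with the process that it generates.

\mypar
{\bf Bounded bisimilarity}
For a congruence~$\approx$, let $\approx^0$ be~$\approx$. Let
$u\approx^{n+1}v$ if $u\approx v$ and each successor of either state is related
by $\approx^n$ to some successor of the other. When $\approx$ is equality of
colors, we write $\sim_n$ for~$\approx^n$. A set of states of $\sts$ is
{\em modal\/} if it is a $\sim_n$ block (a union of $\sim_n$ classes) for
some~$n$. In a symbolic system, the modal sets are the finite unions of regions
generated from $P$ by $\Pre$, {\it And}, and {\it Diff}. Membership in a modal
set is therefore decidable.

\mypar
{\bf The $\mu$-calculus}
A {\em formula\/} is a closed formula of the $\mu$-calculus. We write
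$\neg\varphi$ for the dual of~$\varphi$, and $\ED\varphi$ and $\AB\varphi$ for
``$\varphi$ holds in some reachable state'' and ``$\varphi$ holds in all
reachable states.'' We use the following facts, which hold for states labeled
by any finite alphabet.
\begin{description}
\item[F1] Formulas are invariant under bisimilarity. Satisfiability is
  decidable, and every satisfiable formula has a finite
  model~\cite{Koz88,SE89}.
\item[F2] A state satisfies a formula iff the verifier wins the evaluation
  game. This is a parity game, so the winner has a positional strategy.
  Conversely, a finite system of modal equations, with a priority for each
  variable and the parity-game semantics, can be converted effectively into a
  formula~\cite{EJ91,Wil01}.
\end{description}

\subsection{Preview}

Theorems 1B--5B of~\cite{HMR} show that the following logics can be model
checked: the full $\mu$-calculus $L^\mu_1$ for {\sf STS1}; its negation-free,
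deterministic, and conjunction-free fragments $L^\mu_2$, $L^\mu_3$, and
$L^\mu_4$ for {\sf STS2}, {\sf STS3}, and {\sf STS4}; and bounded-reachability
logic for {\sf STS5}. That paper also exhibits an $L^\mu_4$-formula which is
undecidable for {\sf STS5}. For {\sf STS1} nothing is left to do. For the other
classes we prove the following theorem, whose terms ``pump'' and
``{\sf Certify}'' are defined in Section~1.

\mypar
{\bf Main Theorem}
{\it For each $i\in\set{2,3,4,5}$ and each formula~$\varphi$, the following
statements are equivalent.
\begin{enumerate}
\item $\varphi$ is decidable for \STS{i}.
\item $\sem\varphi_\sts$ is a recursive set for each Presburger-definable
  system $\sts$ in \STS{i}.
\item {\sf Certify} terminates on $\varphi$ and each system in \STS{i}.
\item $\sem\varphi_\sts$ is a modal set for each system $\sts$ in \STS{i}.
\item $\varphi$ has no $i$-pump.
\end{enumerate}
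Given $i$ and~$\varphi$, it is decidable whether these statements hold. For
$i=5$, they hold iff $\varphi$ is equivalent to a formula built from the
formulas $p$ and $\ED p$, for $p\in P$, by boolean operators and~$\EN$.}

\mypar
Section~1 proves the equivalence. Section~2 gives the decision procedure for
$i=2,3,4$, and Section~3 treats $i=5$.

\mypar
{\bf Remark: Earlier work}
Otto~\cite{Ott99} showed how to decide whether a formula is equivalent to a
fixpoint-free one. Jung and Ko{\l}odziejski~\cite{JK24} extended this to
separation, and to the systems that satisfy one given $\mu$-calculus invariant.
These are the results closest to statement~4, and our Lemma~1B is a pumping
argument in their spirit. They do not settle statement~4, where the
fixpoint-free formula may depend on the system, and the quotient of the system
is neither given nor bounded in size. Sufficient conditions for the termination
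of fixpoint computations on well-structured systems are given in~\cite{BBS06}.
The papers \cite{BSL21,LB26} study the transposed question of which individual
systems make all fixpoint iterations converge in finitely many steps. Other
borrowed ideas are credited where they are used.
\qed

\section{Tame Properties}

A pump allows the difference between two equivalent processes to be moved
arbitrarily far from the initial state, while it still affects the formula and
no new equivalence classes arise. We show that this is the only source of
undecidability. Throughout the section, $i\in\set{2,3,4,5}$.

\subsection{Finite Characterization: Pumps}

{\bf Definition: Contexts and types}
For a process $c$ and a state~$x$, let $c[x]$ be a new state that has the color
of~$c$, and whose successors are $x$ and the successors of~$c$. A
{\em context\/} is a finite word $C=c_1\ldots c_\ell$ whose letters are
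processes, and $C[x]=c_1[c_2[\ldots c_\ell[x]\ldots]]$. The $\ell$ new states
form the {\em spine}. For $\ell\ge1$, the process $C^\omega$ is obtained by
redirecting the edge into $x$ to the first state of the spine.

The {\em $\varphi$-type\/} $\tp(x)$ of a state consists of its color and the
formulas in the Fischer--Ladner closure of $\varphi$ that it satisfies. Each
type is defined by a formula. We consider only satisfiable types, and write $h$
for their number.
\qed

\mypar
{\bf Lemma 1A}
{\it The types of $C[x]$ and $C^\omega$ depend only on the types of the letters
of $C$ and the type of~$x$.}

\mypar
{\bf Proof}
Consider the evaluation game at the spine state of a letter~$c$. From a
closure formula $\EN\xi$, the verifier has a winning move to a successor of $c$
iff $c\models\EN\xi$. From $\AN\xi$, the refuter has a winning move to a
successor of $c$ iff $c\not\models\AN\xi$. A move to the position $(x,\xi)$ wins
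for the verifier iff $x\models\xi$. A play that leaves the spine never returns,
so all of these moves can be replaced by immediate wins and losses. The winner
of the remaining game depends only on the types.
\qed

\mypar
Thus contexts act on types. The action can be computed by model checking finite
representatives.

\mypar
{\bf Definition: Pump}
Let $\approx$ be a congruence. A {\em $\approx$-pump\/} for $\varphi$ is a tuple
$(D,C,t,t')$, where $D$ is a context, $C$ is a nonempty context, and $t$ and
$t'$ are processes, such that
\[
t\approx t'\approx C[t],\qquad\mbox{and}\qquad
DC^n[t]\models\varphi\ \mbox{ and }\ DC^n[t']\not\models\varphi
\ \mbox{ for all }n\ge0 .
\]
The pump is {\em normal\/} if moreover $\tp(C[t])=\tp(t)$ and
$\tp(C[t'])=\tp(t')$, and the first letter of $C$ is equivalent to~$t$. An
{\em $i$-pump\/} is a $\approx_i$-pump. A formula without $i$-pumps is
{\em $i$-tame}.
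\qed

\mypar
{\bf Lemma 1B}
{\it Let $\approx$ be a congruence, let $u$ and $v$ be processes whose states
together meet at most $m$ of its classes, and let $N=mh^2$. If $u\approx^N v$
and $u\models\varphi$ and $v\not\models\varphi$, then $\varphi$ has a normal
$\approx$-pump.}

\mypar
{\bf Proof}
We build a finite tree whose nodes at depth $j$ carry pairs $(x,y)$ with
$x\approx^{N-j}y$. The root carries $(u,v)$. A node at depth $j<N$ that carries
$(x,y)$ has the color of~$x$. For each pair $(x',y')\in\delta(x)\times\delta(y)$
with $x'\approx^{N-j-1}y'$, it has {\em two\/} children that carry this pair. We
call them twins.

For a set $X$ of nodes at depth~$N$, let $H_X$ be the process that results when
each node at depth $N$ is replaced by a fresh copy of its second component if
it lies in~$X$, and of its first component otherwise. Since $\approx$ is a
congruence, induction from the leaves shows that in every~$H_X$, every node is
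equivalent to its first component. In particular, twins are equivalent.
Moreover, $H_X$ is bisimilar to $u$ if $X$ is empty, and to $v$ if $X$ contains
all nodes at depth~$N$. Adding one node at a time, we find $X$ and $z$ such that
$H_X\models\varphi$ and $H_{X\cup\set z}\not\models\varphi$.

Let $z_0,\ldots,z_N$ be the path from the root to~$z$. Let $t_j$ and $t'_j$ be
the processes at $z_j$ in $H_X$ and in $H_{X\cup\set z}$, so that
$t_j\approx t'_j$. Let $c_j$ be $t_{j-1}$ with the child $z_j$ removed. Then
$t_{j-1}=c_j[t_j]$ and $t'_{j-1}=c_j[t'_j]$. Also $c_j\approx t_{j-1}$, because
the twin of $z_j$ remains.

The triple formed by the class of~$t_j$, the type of~$t_j$, and the type of
$t'_j$ takes at most $N$ values. So it agrees at two indices $0\le a<b\le N$.
Put $D=c_1\ldots c_a$ and $C=c_{a+1}\ldots c_b$. Then $C[t_b]=t_a$ and
$C[t'_b]=t'_a$, so $C$ preserves the types of $t_b$ and~$t'_b$, and
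$c_{a+1}\approx C[t_b]\approx t_b\approx t'_b$. By Lemma~1A, $DC^n[t_b]$ has the
type of~$t_0$, and $DC^n[t'_b]$ has the type of~$t'_0$, for all $n\ge0$. Hence
$(D,C,t_b,t'_b)$ is a normal pump.
\qed

\subsection{Symbolic State-space Exploration: Certified Refinement}

The symbolic semi-algorithm {\sf Certify} of Figure~\ref{certify} never
iterates the fixpoints of~$\varphi$. It refines a partition until the facts
that it has learned about the system logically imply the answer. The regions in
$T_n$ are the $\sim_n$ classes of~$\sts$. For $\sigma\in T_n$, the formula
$\chi_\sigma$ holds in a state of an arbitrary system iff that state is related
by $\sim_n$ to the states in~$\sigma$. Each round is effective by~F1.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{13cm}
{\bf Symbolic semi-algorithm} {\sf Certify}\\
Input: a region algebra and a formula $\varphi$.\\[5pt]
\hspace*{1em}$T_0$ := the nonempty regions that are defined by colors;\\
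\hspace*{1em}{\bf for} $n=0,1,2,\ldots$ {\bf do}\\
\hspace*{3em}$\Theta_n$ := $\AB\bigvee\set{\chi_\sigma\mid\sigma\in T_n}$;\\
\hspace*{3em}$Y$ := $\set{\sigma\in T_n\mid
  \Theta_n\wedge\chi_\sigma\wedge\varphi\mbox{ is satisfiable}}$;\\
\hspace*{3em}$Z$ := $\set{\sigma\in T_n\mid
  \Theta_n\wedge\chi_\sigma\wedge\neg\varphi\mbox{ is satisfiable}}$;\\
\hspace*{3em}{\bf if} $Y\cap Z=\emptyset$ {\bf then return} $Y$;\\
\hspace*{3em}$T_{n+1}$ := the nonempty regions obtained by splitting the
  regions in $T_n$\\
\hspace*{7em}with respect to all regions $\Pre(\sigma')$, for
  $\sigma'\in T_n$.\\[5pt]
For $\sigma\in T_0$, the formula $\chi_\sigma$ is the conjunction $\gamma$ of
the observables in the color of~$\sigma$. For $\sigma\in T_{n+1}$, it is
$\gamma\wedge\bigwedge_{\sigma'}\EN\chi_{\sigma'}\wedge
\AN\bigvee_{\sigma'}\chi_{\sigma'}$, where $\sigma'$ ranges over the regions in
$T_n$ such that $\Pre(\sigma')$ contains~$\sigma$.
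\end{minipage}}
\caption{Certified refinement}
\label{certify}
\end{figure}

Call a symbolic semi-algorithm {\em sound\/} for $\varphi$ if, on each symbolic
transition system $\sts$ on which it terminates, it returns finitely many
regions whose union is $\sem\varphi_\sts$. The semi-algorithm {\sf ModelCheck}
of~\cite{HMR} is an example.

\mypar
{\bf Theorem 1A}
{\it {\sf Certify} is sound for every formula~$\varphi$. If some symbolic
semi-algorithm that is sound for $\varphi$ terminates on a system~$\sts$, then
{\sf Certify} terminates on $\varphi$ and~$\sts$.}

\mypar
{\bf Proof}
The states in $\sigma\in T_n$ satisfy $\Theta_n\wedge\chi_\sigma$. So they all
satisfy $\varphi$ if $\sigma\notin Z$, and none does if $\sigma\notin Y$. This
gives soundness.

Let a sound semi-algorithm terminate on~$\sts$. Each region that it generates
is a term over the observables, and we let $n$ bound the nesting depth of
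$\Pre$ in these terms. Suppose that $\sigma\in Y\cap Z$ in round~$n$. By~F1,
there are processes $u$ and $v$ that satisfy $\Theta_n\wedge\chi_\sigma$ and
disagree on~$\varphi$. The disjoint union of $\sts$, $u$, and $v$ is a symbolic
system, whose regions are pairs of a region of $\sts$ and a set of new states.
Each new state is related by $\sim_n$ to an old one. Hence, on the union, the
semi-algorithm receives the same answers to its emptiness tests and returns the
same terms. These terms do not separate $u$ from~$v$, which contradicts
soundness.
\qed

\subsection{Decidable Properties: Formulas without Pumps}

Let $\sts$ belong to \STS{i}, and let $m$ be the index of $\approx_i$
on~$\sts$. The $i$-tests define at most $2^m$ different sets in~$\sts$, and each
of them is modal. So there is a $k$ such that all of them are $\sim_k$ blocks.

\mypar
{\bf Theorem 1B}
{\it If $\varphi$ has no normal $i$-pump, then {\sf Certify} terminates on
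$\varphi$ and $\sts$ no later than in round $k+mh^2$.}

\mypar
{\bf Proof}
We may assume that $Q\ne\emptyset$. Put $N=mh^2\ge1$ and $n=k+N$. If round $n$
is not the last, then there are processes $u\sim_n v$ that satisfy~$\Theta_n$,
with $u\models\varphi$ and $v\not\models\varphi$. Let $W$ be the set of their
states. Each state in $W$ is related by $\sim_{k+1}$ to a state in~$Q$.

We claim that if $x\in Q$ and $y\in W$ and $x\sim_{k+1}y$, then
$x\approx_i y$. (Arguments of this kind are used to compare infinite with
finite systems in~\cite{JKM01,KS06}.) We use induction on tests, where only the
case $\EN\beta$ needs attention. Let $x'\in\delta(x)$ and $y'\in\delta(y)$ with
$x'\sim_k y'$. Choose $x''\in Q$ with $x''\sim_{k+1}y'$. The states $y'$ and
$x''$ agree on $\beta$ by induction. The states $x''$ and $x'$ agree on~$\beta$,
because both lie in $Q$ and $x''\sim_k x'$. Since every successor of $x$ or $y$
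occurs in such a pair $(x',y')$, the states $x$ and $y$ agree on $\EN\beta$.

By the claim, $W$ meets at most $m$ classes of~$\approx_i$. By the claim and
the choice of~$k$, the relation $\sim_k$ implies $\approx_i$ on~$W$. By
induction on~$j$, the relation $\sim_{k+j}$ implies $\approx_i^j$ on~$W$. Thus
$u\approx_i^N v$, and Lemma~1B yields a normal $i$-pump.
\qed

\subsection{Undecidable Properties: Formulas with Pumps}

{\bf Theorem 1C}
{\it If $\varphi$ has an $i$-pump, then there is a finitely branching,
Presburger-definable system $\sts$ in \STS{i} such that $\sem\varphi_\sts$ is
not recursive.}

\mypar
{\bf Proof}
Let $(D,C,t,t')$ be the pump. Choose $s\in\set{t,t'}$ such that $D[s]$ and
$D[C^\omega]$ disagree on~$\varphi$. Then $DC^n[s]$ and $D[C^\omega]$ disagree
on $\varphi$ for all~$n$. Fix a deterministic two-counter machine for which it
is undecidable whether a given configuration leads to
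termination~\cite{Min67}.

The system $\sts$ contains $s$ and the letters of $C$ and~$D$. For each
configuration $\gamma$ it has a state $\langle\gamma\rangle$. If $\gamma$ is
halting, then $\langle\gamma\rangle=s$. If $\gamma$ has the
successor~$\gamma'$, then $\langle\gamma\rangle=C[\langle\gamma'\rangle]$, with
a fresh spine. Finally, $\sts$ contains $D[\langle\gamma\rangle]$ for
each~$\gamma$, again with a fresh spine. A state is given by one of finitely
many locations and two counter values, and the transitions and observables are
Presburger definable. So the Presburger formulas serve as regions.

If the machine halts from $\gamma$ in $n$ steps, then $\langle\gamma\rangle$ is
bisimilar to $C^n[s]$, and $C^n[s]\approx_i t$ by congruence. Otherwise
$\langle\gamma\rangle$ is bisimilar to~$C^\omega$. So the states
$\langle\gamma\rangle$ lie in at most two classes. All but finitely many states
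of $\sts$ have the form $B[\langle\gamma\rangle]$, for a suffix $B$ of $C$
or~$D$. Hence $\approx_i$ has finite index. Since $\sts$ is finitely branching,
it belongs to \STS{i}. Finally, the machine halts from $\gamma$ iff
$D[\langle\gamma\rangle]$ agrees with $D[s]$ on~$\varphi$.
\qed

\mypar
{\bf Corollary 1C}
{\it The five statements of the Main Theorem are equivalent, and they hold iff
$\varphi$ has no normal $i$-pump.}

\mypar
{\bf Proof}
If there is no normal $i$-pump, then statement~3 holds by Theorem~1B.
Statement~3 implies 1 and~4 by soundness, and each of these implies~2.
Statement~2 implies~5 by Theorem~1C, and 5 excludes normal $i$-pumps.
\qed

\mypar
{\bf Remark: The largest logic}
{\sf Certify} is uniform in~$\varphi$. So a fragment of the $\mu$-calculus has a
decidable model-checking problem for \STS{i} iff all of its formulas are
$i$-tame. By statement~4, the $i$-tame formulas are closed under boolean and
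next-state operators.
\qed

\section{Class-2, Class-3, and Class-4 Properties}

We now decide the existence of a normal $i$-pump, for a fixed
$i\in\set{2,3,4}$. There are two difficulties. A pump asks for
{\em finite-state\/} models of several formulas within one unknown equivalence
class. It also asks that this class be a fixed point of an unknown context. We
express the first requirement by a formula about a representative of the class,
and the second by a regular condition on a lasso in this representative.

\subsection{Finite Characterization: Reduced Structures}

{\bf Definition: Structure}
A {\em structure\/} is like a process, except that the {\em label\/} of a state
may be any nonempty subset of~$P$. An observable holds in a state if it belongs
to the label, and formulas about structures may test the label in any way.
Tests, contexts, and types extend to structures, with labels in the place of
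colors, and so do Lemma~1A and the congruence property of~$\approx_i$. We write
$x\preceq y$ if $x$ and $y$ are related by a {\em simulation}: a relation in
which the label of the left state is contained in the label of the right state,
and each successor of the left state is related to some successor of the right
state.

A structure is {\em $2$-reduced\/} if it is a process in which no state has two
distinct successors $x\preceq y$. It is {\em $3$-reduced\/} if it is a process
in which no state has two distinct successors of the same color. It is
{\em $4$-reduced\/} if no state has two distinct successors.
\qed

\mypar
If $x\preceq y$, then every test that holds in $x$ holds in~$y$. On structures,
$\approx_2$ is mutual simulation. We say that a finite path from the root of
one structure {\em lies over\/} a finite path from the root of another if the
two have the same sequence of labels (when $i=3$), or the same length (when
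$i=4$).

\mypar
{\bf Lemma 2A}
{\it Every process is related by $\approx_i$ to an $i$-reduced structure.
Moreover, let $w$ be $i$-reduced and $x\approx_i w$, where $x$ is a process or
$i=4$. Then $x\preceq w$. If $i\in\set{3,4}$, then each path from the root of
$x$ lies over exactly one path of~$w$, and the last label of each path from the
root of $w$ is the union of the last labels of the paths over it.}

\mypar
{\bf Proof}
For $i=2$, keep at each state one successor from each maximal similarity class
of successors, as in~\cite{BG03}. The original simulation preorder is a
simulation from the original process to the pruned one, and the identity is one
in the other direction. So every state keeps its class, and the result is
reduced. For $i=3$, use the subset construction. For $i=4$, let $V_n$ be the
set of states reached in exactly $n$ steps. Take the nonempty sets $V_n$ as
states, with edges from $V_n$ to~$V_{n+1}$, and label each with the union of
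the colors of its members.

The assertions about paths hold because the $3$-tests determine the finite
traces of a process, and the $4$-tests determine the union of the labels at
each distance. Relating the end of each path of $x$ to the end of the path
below it gives $x\preceq w$. For $i=2$, this is part of the hypothesis.
\qed

\subsection{Definable Properties: Having an Equivalent Model}

{\bf Definition: Runs}
A {\em $\mu$-automaton\/} has finitely many control states, each with a
priority, an initial control state~$q_0$, and a set $\Delta$ of
{\em transitions\/} $(q,a,R)$. Here $q$ is a control state (the {\em source\/}),
$a$ is a label, and $R$ is a set of control states (the {\em targets\/}). A
transition has the priority of its source. A {\em $q$-run\/} is a structure in
which each state $y$ carries a transition $\tr(y)$ with the label of~$y$, such
that (1)~the source at the root is~$q$; (2)~the targets of $\tr(y)$ are exactly
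the sources at the successors of~$y$; and (3)~every infinite path is
{\em accepting}, that is, the least priority that it sees infinitely often is
even.
\qed

\mypar
We need two more published results.
\begin{description}
\item[F3] For each formula $\psi$ one can compute a $\mu$-automaton such that a
  structure satisfies $\psi$ iff it is bisimilar to a $q_0$-run~\cite{JW95}.
  (The finite run is formed by the pairs of a state and a control state that
  are reachable under a positional winning strategy.)
\item[F4] Let $\xi$ be a formula about systems whose states carry, besides
  their labels, annotations from a finite set. One can compute a formula
  $\tilde\exists\xi$ about unannotated systems that holds in $w$ iff $w$ is
  bisimilar, ignoring annotations, to a model of~$\xi$~\cite{DH00}.
\end{description}
If $w$ is finite, then the model in F4 can be chosen finite. Indeed,
bisimilarity with $w$ is expressed by a formula, and we can apply F1 to its
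conjunction with~$\xi$.

\mypar
{\bf Lemma 2B}
{\it For each formula $\psi$ one can compute a formula $\psi^\uparrow$ that
holds in a structure $w$ iff $t\preceq w$ for some structure $t\models\psi$.}

\mypar
{\bf Proof}
Take the automaton for~$\psi$, and consider the equations
\[
U_q\ =\ \bigvee_{(q,a,R)\in\Delta}
\Big(\bigwedge_{p\in a}p\ \wedge\ \bigwedge_{r\in R}\EN U_r\Big),
\]
where $U_q$ has the priority of~$q$. A positional winning strategy from
$(w,U_q)$ turns the reachable positions $(x,U_r)$ into a $q$-run that is
simulated by~$w$. Conversely, if $w$ simulates a $q$-run, then the verifier wins
by following the run and the simulation. So $U_q$, which is a formula by~F2,
holds in $w$ iff $w$ simulates a $q$-run. Put $\psi^\uparrow=U_{q_0}$.
\qed

\mypar
{\bf Lemma 2C}
{\it Let $\psi$ be a formula which implies that all reachable labels are
colors. One can compute a formula $\psi^\sharp$ such that for every
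structure~$w$:
\begin{enumerate}
\item if $w\models\psi^\sharp$, then $t\approx_i w$ for some process
  $t\models\psi$;
\item if $w$ is $i$-reduced and $t\approx_i w$ for some process
  $t\models\psi$, then $w\models\psi^\sharp$.
\end{enumerate}}

\mypar
{\bf Proof}
We use the automaton for $\psi$ and the formulas $U_r$ of Lemma~2B. Every
$q_0$-run satisfies $\psi$ and is therefore a process. In part~2 we may assume,
by~F3, that $t$ is a $q_0$-run.

\mypar
{\em The case $i=2$.}
Let $\psi^\sharp=X_{q_0}$, where $X_q$ has the priority of $q$ and
\[
X_q\ =\ \bigvee_{(q,a,R)\in\Delta}
\Big(\mbox{``the label is $a$''}\ \wedge\ \AN\bigvee_{r\in R}X_r\ \wedge\
\bigwedge_{r\in R}\EN U_r\Big).
\]
For part~1, fix a positional winning strategy. At a position $(x,X_q)$ it
chooses a transition $(q,a,R)$, and a control state $r(x')\in R$ for each
successor $x'$ of~$x$. Give the pair $(x,q)$ this transition and the successors
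$(x',r(x'))$. For each $r\in R$, add as a further successor an $r$-run that is
simulated by a successor of~$x$. The part reachable from $(w,q_0)$ is a
$q_0$-run, in which $(x,q)$ and $x$ simulate each other.

For part~2, at a position $(x,X_q)$ the verifier keeps in mind a state
$y\approx_2x$ of $t$ with source~$q$, and chooses $\tr(y)$. Each successor of
$y$ is simulated by a successor of~$x$, so the conjuncts $\EN U_r$ hold. For
each successor $x'$ of~$x$, there are successors $y'$ of $y$ and $x''$ of $x$
with $x'\preceq y'\preceq x''$. Since $w$ is reduced, $x'=x''$. So
$y'\approx_2x'$, and the verifier continues with~$y'$. A play that stays among
the variables $X_q$ forever follows a path of~$t$, and is accepting.

\mypar
{\em The cases $i=3$ and $i=4$.}
Annotate each state $x$ with a set $A(x)\subseteq\Delta$ and a map
$\parent_x\colon A(x)\to\Delta$. A {\em thread\/} is an infinite sequence
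$(x_0,d_0),(x_1,d_1),\ldots$, where $x_0x_1\ldots$ is a path from the root,
$d_j\in A(x_j)$, and $d_j=\parent_{x_{j+1}}(d_{j+1})$. Let $\xi$ state the
following conditions on the reachable states.
\begin{description}
\item[A1] At the root, $A$ consists of a single transition~$d_0$, whose source
  is~$q_0$.
\item[A2] The label of $x$ is the union of the labels of the transitions in
  $A(x)$. If $i=3$, then it is a color.
\item[A3] If $r$ is a target of a transition in $A(x)$, then
  $x\models\EN U_r$.
\item[A4] If $x'$ is a successor of $x$ and $d'\in A(x')$, then
  $\parent_{x'}(d')$ lies in $A(x)$ and has the source of $d'$ among its
  targets.
\item[A5] All threads are accepting.
\end{description}
Conditions A2--A4 are invariants, and A5 says that all paths satisfy an
$\omega$-regular condition. So $\xi$ can be written as a formula. Put
$\psi^\sharp=\tilde\exists\xi$.

For part~1, we may replace $w$ by a bisimilar finite model of~$\xi$. For
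$d\in A(x)$, give the pair $(x,d)$ the transition~$d$. Its successors are the
pairs $(x',d')$ such that $x'$ is a successor of $x$ and
$\parent_{x'}(d')=d$. For each target $r$ of~$d$, add as a further successor an
$r$-run that is simulated by a successor of~$x$; it exists by~A3. Let $t$ be the
part reachable from $(w,d_0)$. An infinite path from the root of $t$ is a thread
or ends in an added run. So $t$ is a $q_0$-run, by A1, A4, and~A5. We have
$(x,d)\preceq x$, and hence $w$ satisfies all tests that $t$ satisfies.

Conversely, take a path $x_0\ldots x_n$ from the root of~$w$, and an observable
$p$ in the label of~$x_n$. By~A2, some $d_n\in A(x_n)$ has $p$ in its label.
Following the maps $\parent$ backward gives a path $(x_0,d_0)\ldots(x_n,d_n)$
from the root of~$t$. Its labels are contained in those of $x_0\ldots x_n$, and
for $i=3$ they are equal, because all of them are colors. Hence $t$ satisfies
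all $i$-tests that $w$ satisfies.

For part~2, we annotate the tree unfolding of~$w$. For a node $x$ of this tree,
let $V(x)$ be the set of last states of the paths of $t$ over~$x$, and put
$A(x)=\set{\tr(y)\mid y\in V(x)}$. By Lemma~2A, conditions A1 and A2 hold, each
state in $V(x)$ is simulated by~$x$, and each successor of such a state lies in
$V(x')$ for a child $x'$ of~$x$. This gives~A3.

The maps $\parent$ must be chosen with care, because a thread can switch
between different states of $t$ that carry the same transition. We use
signatures~\cite{SE89}, and retain an extremal predecessor, an idea similar to
the selection of optimal runs in~\cite{Boj15}. For a state $y$ of $t$ and an odd
priority~$b$, let $s_b(y)$ be the largest number of occurrences of $b$ on a
finite path from $y$ that sees no priority below~$b$, or $0$ if there is no such
path. This number exists, because $t$ is finite and the least priority on each
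of its cycles is even. For every edge from $y$ to~$y'$,
\begin{equation}\label{sig}
\begin{array}{l}
s_b(y)\ge s_b(y')\quad\mbox{if the priority of $y$ is at least $b$, and}\\
s_b(y)>s_b(y')\quad\mbox{if the priority of $y$ is $b$.}
\end{array}
\end{equation}
Order the tuples $s(y)=(s_1(y),s_3(y),\ldots)$ lexicographically. For
$d\in A(x)$, choose among the states in $V(x)$ that carry $d$ a state $y(x,d)$
with the {\em greatest\/} tuple. If $x'$ is a child of $x$ and $d'\in A(x')$,
then $y(x',d')$ has a predecessor $y\in V(x)$. Put $\parent_{x'}(d')=\tr(y)$.
(At the root, $\parent$ is arbitrary.) Then A4 holds.

Consider a thread, and let $y_j=y(x_j,d_j)$. By construction, $y_{j+1}$ has a
predecessor $y\in V(x_j)$ that carries~$d_j$, and $s(y_j)\ge s(y)$ by
maximality. Suppose that the least priority seen infinitely often on the thread
is an odd number~$b$. By~(\ref{sig}), from some point on the tuples
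$(s_1(y_j),s_3(y_j),\ldots,s_b(y_j))$ never increase, and they decrease
infinitely often. This is impossible. So A5 holds, and $w\models\psi^\sharp$.
\qed

\subsection{Decidable Properties: Recognizing the Tame Formulas}

We identify a $\varphi$-type with the formula which says that all reachable
labels are colors and the root has this type. Fix three $\varphi$-types $\tau$,
$\tau'$, and~$\kappa$, and put
\[
\rho\ =\ \tau^\sharp\wedge(\tau')^\sharp\wedge\kappa^\sharp .
\]
Call a nonempty context $C=c_1\ldots c_\ell$ of processes {\em suitable\/} if
$c_1$ has type~$\kappa$, and $C$ maps $\tau$ to $\tau$ and $\tau'$ to~$\tau'$.

\mypar
{\bf Lemma 2D}
{\it The following two conditions are equivalent.
\begin{enumerate}
\item There are a suitable context $C$, and processes $t$ and $t'$ of types
  $\tau$ and~$\tau'$, such that $t\approx_i t'\approx_i C[t]\approx_i c_1$.
\item There are a suitable context $C=c_1\ldots c_\ell$, and contexts
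  $E=e_1\ldots e_\ell$ and $F=f_1\ldots f_\ell$ of structures, such that
  $c_j\preceq e_j\preceq f_j$ for all~$j$, and $E[F^\omega]\models\rho$.
\end{enumerate}}

\mypar
{\bf Proof}
(1 $\Rightarrow$ 2)
Let $w\approx_i t$ be $i$-reduced. Then $w\models\rho$ by Lemma~2C. By
congruence, $C[w]\approx_i C[t]\approx_i w$, and so $C[w]\preceq w$ by
Lemma~2A. Following the spine, we obtain a path $\pi_0=x_0\ldots x_\ell$ from
the root of $w$ such that $c_j\preceq x_{j-1}$ for all~$j$, and
$x_0\preceq x_\ell$.

Consider the finitely many paths $\pi=y_0\ldots y_\ell$ in $w$ with
$y_0\preceq y_\ell$. For each of them, choose a path
$g(\pi)=y'_0\ldots y'_\ell$ such that $y'_0=y_\ell$ and $y_j\preceq y'_j$ for
all~$j$. Since $y'_0=y_\ell\preceq y'_\ell$, the map $g$ can be iterated. The
sequence $\pi_n=g^n(\pi_0)$ is pointwise increasing and ultimately periodic, so
$\pi_{2r}=\pi_r$ for some $r\ge1$.

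Let $E$ list the states of $\pi_0,\ldots,\pi_{r-1}$, and let $F$ list the states
of $\pi_r,\ldots,\pi_{2r-1}$, where the last state of each path is omitted and
each state is regarded as a structure. The context $C^r$ is suitable, and
$C^r\preceq E\preceq F$ letter by letter. Each spine state of $E[F^\omega]$ is a
copy of a state $x$ of~$w$. It has all successors of~$x$, and one more, which is
a copy of a successor of~$x$. Hence $E[F^\omega]$ is bisimilar to $w$ and
satisfies~$\rho$.

\mypar
(2 $\Rightarrow$ 1)
Put $w=E[F^\omega]$. The letterwise simulations give $w\preceq F[F^\omega]$,
and the latter is bisimilar to~$F^\omega$. Therefore
$C[w]\preceq E[F^\omega]=w$. By Lemma~2C, there are processes $t$, $t'$, and $s$
of types $\tau$, $\tau'$, and~$\kappa$, all equivalent to~$w$. The context
$C'=s\,c_2\ldots c_\ell$ is suitable by Lemma~1A.

We show that $C'[w]\approx_i s$. The two have the same label, so it suffices to
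compare them on formulas $\EN\beta$, where $\beta$ is an $i$-test. Since
$i\le4$, such a formula is itself an $i$-test. If it holds in~$s$, then it holds
in $C'[w]$. If it holds in $C'[w]$, then either it holds in~$s$, or $\beta$
holds in $c_2\ldots c_\ell[w]$. In the second case, $\EN\beta$ holds in $C[w]$,
hence in~$w$, and hence in~$s$. Thus
$C'[t]\approx_i C'[w]\approx_i s\approx_i t\approx_i t'$.
\qed

\mypar
{\bf Theorem 2A}
{\it For $i\in\set{2,3,4}$, it is decidable whether a given formula is
$i$-tame.}

\mypar
{\bf Proof}
By Corollary~1C, we must decide whether $\varphi$ has a normal $i$-pump. By
Lemmas 1A and~2D, it has one iff there are types $\tau$, $\tau'$, and $\kappa$
such that
\begin{enumerate}
\item[(a)] some context maps $\tau$ to a type that contains~$\varphi$, and
  $\tau'$ to a type that does not; and
\item[(b)] condition~2 of Lemma~2D holds.
\end{enumerate}
There are finitely many triples of types, and (a) is a reachability question in
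the finite graph of pairs of types. It remains to decide~(b).

The {\em profile\/} of a triple $c\preceq e\preceq f$, where $c$ is a process,
consists of the $\varphi$-type $\theta_1$ of $c$ and the $\rho$-types $\theta_2$
and $\theta_3$ of $e$ and~$f$. By Lemma~2B and~F1, a triple with a given profile
exists iff the formula
\[
\theta_3\wedge(\theta_2\wedge\theta_1^\uparrow)^\uparrow
\]
is satisfiable. So we can list the profiles that occur, and find one triple for
each by exhaustive search. Let $\Gamma$ be the resulting finite set of triples.
By Lemma~1A, replacing each triple $(c_j,e_j,f_j)$ by one with the same profile
affects neither the suitability of $C$ nor the truth of $\rho$ in
$E[F^\omega]$. Hence (b) asks for a nonempty word over $\Gamma$ whose three
tracks $C$, $E$, and $F$ are such that $C$ is suitable and
$E[F^\omega]\models\rho$.

Suitability is checked by a finite automaton. Up to bisimilarity, the structure
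$E[F^\omega]$ consists of two spine states for each position of the word, and
one shared copy of each of the finitely many structures in~$\Gamma$. Its labels
and edges are first-order definable from the word. Since $\rho$ can be written
in monadic second-order logic, the condition $E[F^\omega]\models\rho$ translates
effectively into a monadic second-order sentence about the word. By B\"uchi's
theorem~\cite{Buc60}, such a sentence defines an effectively regular language.
So (b) is an emptiness question for a finite automaton.
\qed

\subsection{Example: Total and Partial Correctness}

Let $P=\set{p,\overline p}$. Let $a$ and $b$ be the processes with one state and
no transitions, of colors $\set p$ and $\set{\overline p}$. In all pumps below,
the context $D$ is empty. Consider the formulas
\[
\mathit{Total}=(\mu x\colon\AN x\wedge(p\vee\EN\true)),\qquad
\mathit{Partial}=(\nu x\colon\AN x\wedge(p\vee\EN\true)).
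\]
The second says that every terminating execution ends in~$p$. The first says
that, in addition, every execution terminates.

\mypar
{\bf Theorem 2B}
{\it For every formula~$\varphi$, the formula $\varphi\wedge(\mu x\colon\AN x)$
is $4$-tame. In particular, Total is decidable for {\sf STS2}, {\sf STS3}, and
{\sf STS4}. It is not equivalent to any formula built from $L^\mu_2$-formulas by
boolean and next-state operators. The formula Partial is undecidable for
{\sf STS2}.}

\mypar
{\bf Proof}
In an {\sf STS4} system, the sets $\Pre^n(Q)$ form a decreasing sequence of
$\approx_4$ blocks. So $\Pre^n(Q)=\Pre^{n+1}(Q)$ for some~$n$. Every state in
this modal set starts an infinite path. On the other states, which start no
path of $n$ steps, $\sim_n$ is bisimilarity. Hence
$\varphi\wedge(\mu x\colon\AN x)$ defines a $\sim_n$ block, and statement~4 of
the Main Theorem holds.

Let $t=b[b[a]]$ and $t'=t[b]$. Then $t\approx_2t'$, and so
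$b^n[t]\approx_2^n b^n[t']$. Only the first of these two satisfies {\it Total}.
But $L^\mu_2$ is invariant under similarity, so no formula with at most $n$
nested next-state operators above $L^\mu_2$-formulas separates them.

Finally, $C=b$ and $t=b^\omega$ and $t'=t[b]$ form a $2$-pump for
{\it Partial}.
\qed

\mypar
Since $L^\mu_2$ contains $L^\mu_3$ and $L^\mu_4$, none of these three logics is
maximal for its class, even after closure under boolean and next-state
operators. Pumps also separate the classes from each other.
\begin{itemize}
\item The $L^\mu_2$-formula $\ED(\EN p\wedge\EN\overline p)$ is undecidable for
  {\sf STS3}. Let $y=a[b]$, let $C$ be the single letter $a[y]$, and put
  $t'=C^\omega$ and $t=t'[y[t']]$. Both processes have the finite traces $p^n$,
  for $n\ge1$, and $p^n\overline p$, for $n\ge2$. The state $y[t']$ has
  successors of both colors, and no state of $C^n[t']$ does.
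\item The $L^\mu_3$-formula $(\nu x\colon p\wedge\EN x)$ is undecidable for
  {\sf STS4}. Let $y=(b[a])^\omega$, let $C$ be the single letter $a[y]$, and
  put $t=C^\omega$ and $t'=C[a]$. Both processes reach both colors at every
  positive distance. There is an infinite path of $p$-states from $C^n[t]$, and
  none from $C^n[t']$.
\end{itemize}

\section{Class-5 Properties}

For the largest class, the tame properties have an explicit grammar. They are
the properties that inspect a bounded neighborhood of a state and ask which
observables are reachable from the states in that neighborhood.

\subsection{Decidable Properties: Local Reachability}

{\bf Definition: Local-reachability logic}
The formulas of {\em local-reachability logic\/} are given by
\[
\psi\ ::=\ p\mid\ED p\mid\neg\psi\mid\psi\vee\psi\mid\EN\psi,
\]
where $p\in P$.
\qed

\mypar
{\bf Theorem 3A}
{\it A formula is $5$-tame iff it is equivalent, over all transition systems, to
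a formula of local-reachability logic. This condition is decidable, and if it
holds, then an equivalent formula can be computed.}

\mypar
{\bf Proof}
In an {\sf STS5} system, the $5$-tests define finitely many sets, and
$\sem{\ED p}$ is a union of some of them. So this set is modal, and so is every
set defined in local-reachability logic. By Corollary~1C, all formulas of this
logic are $5$-tame.

Let $u\approx v$ if $u$ and $v$ have the same color and can reach the same
observables. This is a congruence with at most $m=4^{|P|}$ classes. Given
$\varphi$, put $N=mh^2$. By induction on~$n$, the relation $\approx^n$ has
finitely many classes, and defining formulas for them can be computed in
local-reachability logic. By~F1, we can decide whether $\varphi$ is constant on
each class of~$\approx^N$. If it is, then $\varphi$ is equivalent to a
disjunction of these formulas. It remains to show that otherwise $\varphi$ has a
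$5$-pump.

In that case, F1 gives processes $u\approx^N v$ that disagree on~$\varphi$, and
Lemma~1B gives a normal $\approx$-pump $(D,C,t,t')$, say with
$C=c_1\ldots c_\ell$. Let $\dist_p(x)\in\mathbb N\cup\set\infty$ be the length of
a shortest path from $x$ to the observable~$p$. The class of $x$ under
$\approx_5$ is determined by these distances. For $n\ge1$,
\[
\dist_p(C^n[x])=\min\set{\lambda_p,\ n\ell+\dist_p(x)},\qquad\mbox{where}\quad
\lambda_p=\min_{1\le j\le\ell}\,(j-1+\dist_p(c_j)).
\]
By normality, $c_1$ reaches the same observables as $t$ and~$t'$. So if
$\lambda_p=\infty$, then $\dist_p(t)=\dist_p(t')=\infty$. Hence, for all
large~$n$ and all~$p$, both $C^n[t]$ and $C^n[t']$ have distance $\lambda_p$
from~$p$. For such an~$n$, the tuple $(D,C,C^n[t],C^n[t'])$ is a $5$-pump.
\qed

\mypar
Corollary~1C and Theorems 2A and~3A together prove the Main Theorem.

\subsection{Example: Termination and Even Distances}

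We use the notation of Section~2.4. The choice $C=a$ and $t=a$ and
$t'=a^\omega$ is a $5$-pump for {\it Total}, and also for the termination
property $(\mu x\colon\AN x)$. Thus {\sf STS4} is the last class for which these
two properties are decidable.

Next, let $C$ consist of the two letters $b[a]$ and~$b$, and put $t=C[a]$ and
$t'=b[a]$. All processes $C^n[t]$ and $C^n[t']$ have distance $0$ from
$\overline p$ and distance $1$ from~$p$. The former reach $p$ in an even number
of steps, and the latter do not. So this is a $5$-pump for
$(\mu x\colon p\vee\EN\EN x)$, and Theorem~1C recovers the undecidability
theorem of~\cite{HMR}. Together with Section~2.4, the examples show that the set
of decidable formulas shrinks strictly at each step from {\sf STS1} to
{\sf STS5}.

\mypar
{\bf Remark: Open questions}
For $i=2,3,4$, we have characterized the $i$-tame formulas by a forbidden
pattern and a decision procedure, but not by a grammar like that of
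Theorem~3A. We have also not determined the exact complexity of deciding
tameness.
\qed

\end{document}
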